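\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\bf A Short Proof of the Uniqueness of Vanishing Viscosity Limits
for Conservation Laws with Regulated Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan, Guerra and Shen proved that the viscous approximations to
$u_t+F(v(t,x),u)_x=0$ have a unique weak limit when $v$ is a regulated function of two
variables. We give a short, self-contained proof. It compares two viscous approximations
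directly, by doubling the variables, and uses no interface condition, no semigroup theory,
and no earlier result on fluxes with a single jump. The same argument shows that the limit
is a weak solution, and it also applies to every bounded coefficient $v$ of bounded variation.
\end{abstract}

\section{Introduction}

Let $v=v(t,x)$ be a bounded measurable function on $[0,T]\times\R$, and consider the scalar
conservation law
\begin{equation}\label{CL}
u_t+F(v(t,x),u)_x=0,\qquad u(0,x)=u_0(x),
\end{equation}
together with its viscous approximations
\begin{equation}\label{VCL}
u_t+F(v(t,x),u)_x=\ve u_{xx},\qquad u(0,x)=u_0(x).
\end{equation}
The question is whether the solutions $u^\ve$ of \eqref{VCL} converge as $\ve\to0$, without
passing to a subsequence.

For a smooth flux the answer goes back to Kruzhkov \cite{K}. A large literature, beginning
with works such as \cite{GR}, deals with discontinuous coefficients. There the viscous limit
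is usually singled out by a condition on its traces along each interface; see \cite{AKR},
and \cite{Mi} for a recent multidimensional result. Bressan, Guerra and Shen \cite{BGS} gave a
positive answer for the following class of coefficients, whose jumps may be dense.

\begin{definition}\label{d:reg}
The function $v$ is {\bf regulated} if, for all $R,\delta>0$, there are finitely many disjoint
intervals $[a_i,b_i]\subseteq[0,T]$, of total length at least $T-\delta$, with the following
property. Each strip $[a_i,b_i]\times\R$ is cut into regions by finitely many Lipschitz curves
$\gamma_{i,1}(t)<\cdots<\gamma_{i,N(i)}(t)$, and some function $\chi_i$, constant on each
region, satisfies
\[
\|\chi_i(t,\cdot)-v(t,\cdot)\|_{\LL^\infty([-R,R])}\le\delta\qquad\text{for all }t\in[a_i,b_i].
\]
\end{definition}

In \cite{BGS} the speeds $\dot\gamma_{i,k}$ are also required to be regulated functions of
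time. We shall not need this. Calling $K$ the closure of the range of $v$, we make one
assumption on the flux, which follows from the hypotheses (F1)--(F3) of \cite{BGS}.
\begin{itemize}
\item[{\bf (F)}] {\it $F$ is continuous on $K\times[0,1]$, and there are constants $h,L$ such
that, for all $\alpha\in K$ and $\omega,\omega'\in[0,1]$,}
\[
F(\alpha,0)=0,\qquad F(\alpha,1)=h,\qquad
|F(\alpha,\omega)-F(\alpha,\omega')|\le L|\omega-\omega'|.
\]
\end{itemize}
The initial data lie in $\D\doteq\{u\in\LL^1(\R)\,;\ 0\le u\le1\}$, and we work with the
integrated functions
\[
U^\ve(t,x)\doteq\int_{-\infty}^xu^\ve(t,y)\,dy,\qquad U_0(x)\doteq\int_{-\infty}^xu_0(y)\,dy.
\]
We prove the following.
\begin{itemize}
\item If $v$ is regulated, the whole family $U^\ve$ converges uniformly on $[0,T]\times\R$.
Hence $u^\ve$ has a unique weak limit. This is the main theorem of \cite{BGS} (Theorem~3.8 in
the arXiv version, whose numbering we follow).
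\item The limit is a weak solution of \eqref{CL}. In \cite{BGS} this is obtained by
compensated compactness, under an additional bound on the total variation of $v$.
\item Both conclusions also hold for every bounded $v$ of locally bounded variation in
$(t,x)$. This covers triangular systems with BV data and any number of inflection points,
a case left outside the scope of \cite{BGS}.
\end{itemize}

The proof in \cite{BGS} starts from the case of one stationary jump, which was settled in
\cite{GS} by nonlinear semigroup theory. It then reaches regulated coefficients through
comparison and propagation estimates and a chain of gluing and approximation results. A single
jump can also be treated as a junction problem for a Hamilton--Jacobi equation. Lions and
Souganidis \cite{LS1,LS2} showed that viscous limits satisfy a relaxed Kirchhoff condition.
They proved a comparison principle for it by a blow-up argument and an analysis of one-sided
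slopes; see also \cite{BC,Mo}.

Our proof does not characterize the limit at a jump. It compares two viscous solutions, whose
$x$-derivatives are both continuous across the jump. The order of these two derivatives
selects one side of the jump, and on that side the classical doubling of variables of
\cite{K,CL} goes through. Moreover, by differentiating in time the maximum of the difference of
two limits, we need this comparison only near one point. No gluing is required.

Several ingredients are borrowed. The integrated functions and the frame moving with the jump
are used in \cite{BGS}. Treating the time variable first is an idea of \cite{LS2}. The closest
argument to our Lemma~\ref{l:key} is that of Morfe \cite{Mo}. Following \cite{LS1}, he compares
a viscous solution with the inviscid one, and keeps a maximum point off the junction by a
linear term whose slope is the derivative of the viscous solution there. We apply this device
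to two viscous solutions, which removes the need for a junction condition.

Section~\ref{s:par} proves the elementary facts about \eqref{VCL} that we use, and
Section~\ref{s:uni} contains the proof of the main theorem. The two further results are in
Sections~\ref{s:weak} and~\ref{s:bv}, followed by some remarks in Section~\ref{s:end}.

\section{The parabolic equation}\label{s:par}

We write $\Omega\doteq\,]0,T[\,\times\R$ and $f(t,x,\omega)\doteq F(v(t,x),\omega)$.
Differential equations and inequalities are meant in the sense of distributions. We use the
maximum principle in the following form.

\begin{lemma}\label{l:max}
Let $W,\beta$ be continuous functions with $W_t-\ve W_{xx}\le\beta$ near a point $P$, where
$\ve>0$. If $W$ has a local maximum at $P$, then $\beta(P)\ge0$.
\end{lemma}

\begin{proof}
Subtracting $|(t,x)-P|^4$ from $W$ makes the maximum strict and does not change $\beta(P)$.
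The mollifications $W_\rho$ then have local maxima at points $P_\rho\to P$. At these points
$0\le(W_\rho)_t-\ve(W_\rho)_{xx}\le\beta_\rho(P_\rho)$, and $\beta_\rho(P_\rho)\to\beta(P)$.
\end{proof}

Let $G^\ve(t,x)\doteq(4\pi\ve t)^{-1/2}e^{-x^2/4\ve t}$. As in \cite{BGS}, a solution of
\eqref{VCL} is a function $u\in C([0,T];\LL^1(\R))$ such that
\begin{equation}\label{mild}
u(t)=G^\ve(t)*u_0-\int_0^tG^\ve_x(t-\tau)*f(\tau,\cdot,u(\tau))\,d\tau .
\end{equation}

\begin{lemma}\label{l:par}
Assume {\bf (F)} and let $u_0\in\D$.
\begin{itemize}
\item[(i)] For each $\ve>0$, \eqref{VCL} has a unique solution $u^\ve$ with values in $[0,1]$.
The functions $U^\ve$ and $U^\ve_x=u^\ve$ are continuous on $\Omega$, and
\begin{equation}\label{HJ}
U^\ve_t+f(t,x,U^\ve_x)=\ve U^\ve_{xx}.
\end{equation}
\item[(ii)] Every sequence $\ve_n\to0$ has a subsequence along which $U^{\ve_n}$ converges
uniformly on $[0,T]\times\R$. Each limit $U$ is Lipschitz continuous and satisfies
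\begin{equation}\label{tails}
U_0(x-Lt)\le U(t,x)\le U_0(x+Lt).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Set $f=0$ for $\omega<0$ and $f=h$ for $\omega>1$. Then $f$ is $L$-Lipschitz in
$\omega$ and $|f|\le L\min\{1,|\omega|\}$. Since
$\|G^\ve_x(t)\|_{\LL^1}=(\pi\ve t)^{-1/2}$, the contraction principle yields a unique solution
$u$ of \eqref{mild}, on successive time intervals of a fixed length. The last term in
\eqref{mild} is the convolution in $(t,x)$ of an integrable kernel with a bounded function.
Hence $u$ is continuous for $t>0$, and $-C_\ve\sqrt t\le u\le1+C_\ve\sqrt t$.

Suppose that $u>1$ somewhere in $\Omega$. For small $\eta>0$, the function
\[
W\doteq u-\eta\bigl(x^2+3\ve t+(T-t)^{-1}\bigr)
\]
attains a maximum greater than $1$ in $\Omega$. Near the maximum point we have $u>1$, so
$f(t,x,u)$ is constant and $W_t-\ve W_{xx}\le-\ve\eta$. This contradicts Lemma~\ref{l:max}.
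The same argument applied to $1-u$ gives $u\ge0$. Thus the values of $f$ for
$\omega\notin[0,1]$ play no role.

\step{2} Starting \eqref{mild} at a time $s<t$ and integrating in $x$, we obtain
\[
U^\ve(t)=G^\ve(t-s)*U^\ve(s)-\int_s^tG^\ve(t-\tau)*f(\tau,\cdot,u^\ve(\tau))\,d\tau .
\]
This gives \eqref{HJ} and $U^\ve(t,+\infty)=\|u_0\|_{\LL^1}$. Since $0\le U^\ve_x\le1$, it also
gives
\[
|U^\ve(t,x)-U^\ve(s,x)|\le\sqrt{2\ve(t-s)}+L(t-s).
\]
By Ascoli's theorem, a subsequence of $U^{\ve_n}$ converges locally uniformly to a Lipschitz
function $U$. The inequalities $\pm(U^\ve_t-\ve U^\ve_{xx})\le LU^\ve_x$ pass to the limit, so
$|U_t|\le LU_x$ and \eqref{tails} follows. In particular, $U(t,x)$ tends to $0$ as
$x\to-\infty$ and to $\|u_0\|_{\LL^1}$ as $x\to+\infty$, uniformly in $t$. Each
$U^\ve(t,\cdot)$ is nondecreasing between the same two values, so the convergence is uniform
on $[0,T]\times\R$.
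\end{proof}

\section{Uniqueness of the vanishing viscosity limit}\label{s:uni}

We first compare a viscous subsolution and a viscous supersolution near a jump at $x=0$.
The two viscosities are unrelated.

\begin{definition}\label{d:pair}
Two sequences of functions $Y^n,Z^n$ form a {\bf strict pair} if there are an open square $Q$
centered at the origin, a constant $\theta>0$, positive numbers $\ve_n,\sigma_n\to0$, and
Lipschitz functions $H_-,H_+:\R\to\R$, such that the following holds for large $n$.
\begin{itemize}
\item[(i)] The functions $Y^n,Z^n,Y^n_x,Z^n_x$ are continuous and uniformly bounded on $Q$, and
$Y^n,Z^n$ converge uniformly on $Q$ to limits $Y,Z$.
\item[(ii)] On each of the two halves $Q\cap\{\pm x>0\}$,
\begin{equation}\label{pair}
Y^n_t+H_\pm(Y^n_x)\le\ve_nY^n_{xx}-\theta,\qquad\quad
Z^n_t+H_\pm(Z^n_x)\ge\sigma_nZ^n_{xx}+\theta .
\end{equation}
\end{itemize}
\end{definition}

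After shrinking $Q$ and $\theta$, each of the following operations turns a strict pair into
another one.
\begin{itemize}
\item[(a)] Subtract $C(t^2+x^2)$ from $Y^n$ and add it to $Z^n$. The terms in \eqref{pair}
change by $O(|t|+|x|+\ve_n+\sigma_n)$.
\item[(b)] Given $(\bar t,\bar x),(\bar s,\bar x)\in Q$ and $\lambda\in\R$, pass to
\[
Y^n(\bar t+t,\bar x+x)-Y(\bar t,\bar x)-\lambda t,\qquad
Z^n(\bar s+t,\bar x+x)-Z(\bar s,\bar x)-\lambda t .
\]
The Hamiltonians become $H_\pm+\lambda$. If $\bar x\ne0$, the one that applies at $\bar x$ is
used on both halves.
\item[(c)] Change $x$ into $-x$. The Hamiltonians become $\omega\mapsto H_\mp(-\omega)$.
\end{itemize}

\begin{lemma}\label{l:key}
For a strict pair, $Y-Z$ cannot have a local maximum at the origin.
\end{lemma}

\begin{proof}
{\bf 1.} Assume that it does. By (a), we can suppose that the origin is the only maximum point
of $Y-Z$ on a square $[-r,r]^2\subset Q$. For $N$ large, the function
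\[
Y(t,x)-Z(s,x)-N(t-s)^2
\]
then attains its maximum over $[-r,r]^3$ at an interior point $(\bar t,\bar s,\bar x)$.
Apply (b) with $\lambda=2N(\bar t-\bar s)$. The new limits vanish at the origin, and nearby they
satisfy $Y(t,x)-Z(s,x)\le N(t-s)^2\le2N(t^2+s^2)$. Now apply (a) with $C=2N+1$. For a smaller
$r$, with $[-r,r]^2$ inside the new square $Q$, we obtain
\begin{equation}\label{sep}
Y(0,0)=Z(0,0),\qquad Y(t,x)-Z(s,x)\le-(t^2+s^2+x^2)\quad\text{for }t,s,x\in[-r,r].
\end{equation}

\step{2} Let $t_n$ be a maximum point of $Y^n(\cdot,0)$ on $[-r,r]$, and $s_n$ a minimum point
of $Z^n(\cdot,0)$ on $[-r,r]$. Along a subsequence,
\[
Y^n_x(t_n,0)\to p,\qquad Z^n_x(s_n,0)\to q .
\]
The reflection (c) preserves \eqref{sep} and changes the signs of $p$ and $q$. We can therefore
assume that $p\ge q$. From now on we work only on the right of the jump.

\step{3} For $t,s\in[-r,r]$ and $x,y\in[0,r]$, define
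\[
\Phi^n(t,s,x,y)\doteq Y^n(t,x)-Z^n(s,y)-p\,(x-y)-M(x-y)^2+\frac{x+y}{M},
\]
and let $\Phi$ be the uniform limit of $\Phi^n$. By \eqref{sep}, the maximum points of $\Phi$
tend to the origin as $M\to\infty$. Fix $M$ so large that all their coordinates are less than
$r$ in absolute value, and that $\mathrm{Lip}(H_+)<M\theta$. For large $n$, let
$(\hat t,\hat s,\hat x,\hat y)$ be a maximum point of $\Phi^n$. By uniform convergence, its
coordinates are also less than $r$ in absolute value.

We claim that $\hat x,\hat y>0$ for large $n$. If $\hat x=0$, then $(t_n,\hat s,0,\hat y)$ is
also a maximum point, by the choice of $t_n$. This is impossible, because there
\[
\Phi^n_x=Y^n_x(t_n,0)-p+2M\hat y+\frac1M>0 .
\]
If $\hat y=0$, then $(\hat t,s_n,\hat x,0)$ is also a maximum point. This too is impossible,
because $p\ge q$ implies that there
\[
\Phi^n_y=p-Z^n_x(s_n,0)+2M\hat x+\frac1M>0 .
\]

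\step{4} The maximum point is thus interior. With $\xi\doteq p+2M(\hat x-\hat y)$, we have
$Y^n_x(\hat t,\hat x)=\xi-1/M$ and $Z^n_x(\hat s,\hat y)=\xi+1/M$. Apply Lemma~\ref{l:max} to
$\Phi^n$, first as a function of $(t,x)$ and then as a function of $(s,y)$. By \eqref{pair},
\[
H_+(\xi-1/M)\le2M\ve_n-\theta,\qquad H_+(\xi+1/M)\ge\theta-2M\sigma_n .
\]
Subtracting, we find $\theta\le\mathrm{Lip}(H_+)/M+M(\ve_n+\sigma_n)$. As $n\to\infty$, this
contradicts the choice of $M$.
\end{proof}

To apply the lemma, we only need to know that $v$ is locally close to a single jump, in the
following sense.
\begin{itemize}
\item[{\bf (J)}] {\it For a.e.\ $t_0\in\,]0,T[$ the following holds. Given $x_0\in\R$ and
$\delta>0$, there exist constants $\alpha_-,\alpha_+$ and $r>0$, a Lipschitz curve $\gamma$ with
$\gamma(t_0)=x_0$, and a measurable set $A$ of times, such that $t_0$ is a Lebesgue point of
$\dot\gamma$ and a density point of $A$, and for every $t\in A$}
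\begin{equation}\label{J}
|v(t,\gamma(t)+x)-\alpha_\pm|\le\delta\qquad\text{\it for a.e.\ $x$ with }0<\pm x<r .
\end{equation}
\end{itemize}
Moving $\alpha_\pm$ to nearest points of $K$ at most doubles $\delta$, so we may take
$\alpha_\pm\in K$. For regulated functions $A$ is simply an interval. More general sets are
needed only in Section~\ref{s:bv}.

\begin{lemma}\label{l:J}
Every regulated function satisfies {\bf (J)}.
\end{lemma}

\begin{proof}
For each $j\ge1$, use Definition~\ref{d:reg} with $R=j$ and accuracy $2^{-j}$. By the
Borel--Cantelli lemma, a.e.\ $t_0$ is interior to one of the corresponding intervals for all
large $j$. Only countably many curves occur, so a.e.\ $t_0$ is also a Lebesgue point for the
speeds of all those defined near $t_0$. Given $x_0$ and $\delta$, take a large $j$ with
$j>|x_0|$ and $2^{-j}\le\delta$. For this $j$ the curves are disjoint, so a small neighborhood of
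$(t_0,x_0)$ meets only the curve through this point, if there is one. Let $\gamma$ be that curve,
and $\alpha_\pm$ the constants on its two sides. If there is none, take $\gamma\equiv x_0$ and
$\alpha_-=\alpha_+$.
\end{proof}

\begin{theorem}\label{t:main}
Assume {\bf (F)}. Let $v$ be regulated or, more generally, satisfy {\bf (J)}. Then for every
$u_0\in\D$ the functions $U^\ve$ converge uniformly on $[0,T]\times\R$, as $\ve\to0$, to a
function $U$. For each $t\in[0,T]$, $u^\ve(t,\cdot)$ converges to $u(t,\cdot)\doteq U_x(t,\cdot)$
weakly in $\LL^1(\R)$.
\end{theorem}

\begin{proof}
{\bf 1.} By Lemma~\ref{l:par}, the convergence of $U^\ve$ will follow once we show that
$U\le\widetilde U$ for any two uniform limits $U=\lim U^{\ve_n}$ and
$\widetilde U=\lim U^{\sigma_n}$, where $\ve_n,\sigma_n\to0$. Define
\[
m(t)\doteq\sup_{x\in\R}\bigl(U(t,x)-\widetilde U(t,x)\bigr).
\]
This function is Lipschitz continuous and $m(0)=0$. By \eqref{tails}, $m\ge0$, and the supremum
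is attained when it is positive. If $m\not\equiv0$, there is a time $t_0$ as in {\bf (J)} with
$m(t_0)>0$ and $m'(t_0)>0$. Write $m'(t_0)=6\eta$, and choose $x_0$ where the supremum
$m(t_0)$ is attained.

\step{2} Apply {\bf (J)} at $(t_0,x_0)$, with $\delta$ so small that
$|F(\alpha,\omega)-F(\alpha',\omega)|\le\eta$ whenever $|\alpha-\alpha'|\le\delta$. Set
\[
W^\ve(t,x)\doteq U^\ve\bigl(t_0+t,\,\gamma(t_0+t)+x\bigr),\qquad
H_\pm(\omega)\doteq F(\alpha_\pm,\omega)-\dot\gamma(t_0)\,\omega ,
\]
and extend $H_\pm$ from $[0,1]$ to Lipschitz functions on $\R$. Since $U^\ve$, $U^\ve_x$ and $f$
are bounded, \eqref{HJ} can be tested with Lipschitz functions of compact support. We may
therefore change variables in it, which adds the term $-\dot\gamma(t_0+t)W^\ve_x$ to the left
hand side. Using \eqref{J}, $|F|\le L$ and $0\le W^\ve_x\le1$, on the two halves of a small
square independent of $\ve$ we obtain
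\begin{equation}\label{err}
\bigl|W^\ve_t+H_\pm(W^\ve_x)-\ve W^\ve_{xx}\bigr|\le\eta+e(t),
\end{equation}
where $e(t)\doteq|\dot\gamma(t_0+t)-\dot\gamma(t_0)|+2L\cdot\mathbf 1_{\{t_0+t\notin A\}}$.
By {\bf (J)},
\begin{equation}\label{E}
E(t)\doteq\int_0^te(\tau)\,d\tau=o(|t|)\qquad\text{as }t\to0 .
\end{equation}

\step{3} Let $\psi(t)\doteq E(t)+3\eta t+\eta|t|$. Since $\dot\psi\ge e+2\eta$, by \eqref{err} the
functions
\[
Y^n\doteq W^{\ve_n}-\psi,\qquad Z^n\doteq W^{\sigma_n}+\psi
\]
form a strict pair, with $\theta=\eta$. Their limits satisfy $(Y-Z)(0,0)=m(t_0)$ and
\[
(Y-Z)(t,x)\le m(t_0+t)-2\psi(t)=m(t_0)-2\eta|t|+o(|t|).
\]
Hence $Y-Z$ has a local maximum at the origin, contradicting Lemma~\ref{l:key}. We conclude
that $m\equiv0$, and that $U^\ve\to U$ uniformly.

\step{4} It follows that $\int\phi\,u^\ve(t)\,dx\to\int\phi\,u(t)\,dx$ for every step function
$\phi$. Since $0\le u^\ve\le1$, the same is true for every bounded $\phi$ with compact support.
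By uniform convergence, the mass of $u^\ve(t)$ outside a large interval is uniformly small as
$\ve\to0$. So the same is true for all $\phi\in\LL^\infty(\R)$.
\end{proof}

\section{The equation satisfied by the limit}\label{s:weak}

A second use of Lemma~\ref{l:key} shows that the limit solves the conservation law. As usual
for viscosity solutions \cite{CL}, we test at points of differentiability.

\begin{theorem}\label{t:weak}
In the setting of Theorem~\ref{t:main}, one has $U_t+f(t,x,U_x)=0$ a.e.\ in $\Omega$. Hence
$u=U_x$ is a weak solution of \eqref{CL}.
\end{theorem}

\begin{proof}
{\bf 1.} Almost every $(t_0,x_0)\in\Omega$ is a point of differentiability of $U$ and a Lebesgue
point of $v$, with $t_0$ as in {\bf (J)}. At such a point, set $a\doteq U_t$, $p\doteq U_x$ and
$H\doteq F(v(t_0,x_0),\cdot)$, extended to an $L$-Lipschitz function on $\R$.

The two regions in \eqref{J} have positive lower density at $(t_0,x_0)$, so
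$|\alpha_\pm-v(t_0,x_0)|\le\delta$. Thus $|v-v(t_0,x_0)|\le2\delta$ at a.e.\ nearby point with
$t\in A$. For any given $\eta>0$, the functions $W^\ve(t,x)\doteq U^\ve(t_0+t,x_0+x)$ therefore
satisfy \eqref{err} near the origin, with $H_\pm=H$ and a function $e$ for which \eqref{E} holds.

\step{2} Suppose that $a+H(p)>0$, and define $\eta$ by $a+H(p)=(L+5)\eta$. For $\ve_n\to0$, let
\[
Y^n\doteq W^{\ve_n}-E(t)-2\eta t,\qquad
Z^n\doteq(a-2\eta)t+px+\eta|t|+\eta\sqrt{x^2+\ve_n^2}.
\]
We have $Z^n_t\ge a-3\eta$, $H(Z^n_x)\ge H(p)-L\eta$ and $\ve_nZ^n_{xx}\le\eta$. Hence this is a
strict pair, with $\theta=\eta$ and $\sigma_n=\ve_n$. But
\[
(Y-Z)(t,x)=U(t_0,x_0)-\eta(|t|+|x|)+o(|t|+|x|)
\]
has a local maximum at the origin, against Lemma~\ref{l:key}. The case $a+H(p)=-(L+5)\eta<0$ is
excluded in the same way, by the pair
\[
Y^n\doteq(a+2\eta)t+px-\eta|t|-\eta\sqrt{x^2+\ve_n^2},\qquad Z^n\doteq W^{\ve_n}+E(t)+2\eta t.
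\]
So $a+H(p)=0$. Since $U$ is Lipschitz continuous and $U(0,\cdot)=U_0$, differentiating the
equation in $x$ gives \eqref{CL} in the weak sense.
\end{proof}

\section{Coefficients of bounded variation}\label{s:bv}

A function of bounded variation need not be regulated in the sense of Definition~\ref{d:reg}.
As observed in \cite[Section~5]{BGS}, two shocks can coincide on a Cantor set of times of
positive measure. Condition {\bf (J)} allows this behavior.

\begin{theorem}\label{t:bv}
Every $v\in\LL^\infty(\Omega)\cap BV_{loc}(\Omega)$ satisfies {\bf (J)}.
\end{theorem}

\begin{proof}
{\bf 1.} We use two standard facts \cite[Theorems~3.78 and~3.108]{AFP}. First, up to an
$\mathcal H^1$-null set, the approximate jump set $J_v$ is covered by countably many $C^1$
curves. Second, for a.e.\ $t$, the section $v(t,\cdot)$ agrees a.e.\ with a function of locally
bounded variation, whose left and right limits differ only at points $x$ with $(t,x)\in J_v$.

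An $\mathcal H^1$-null set projects onto a null set of times. By Sard's theorem, so do the points
where a $C^1$ curve is tangent to a line $t=\text{const}$. The rest of such a curve is covered by
countably many graphs of Lipschitz functions of $t$. Hence there is a countable family $\Gamma$ of
Lipschitz functions $\gamma:[0,T]\to\R$ such that, for a.e.\ $t$, every jump of $v(t,\cdot)$ is at
a point $\gamma(t)$ with $\gamma\in\Gamma$. We add to $\Gamma$ all rational constants.

\step{2} For $\gamma\in\Gamma$ and rational numbers $\alpha_\pm$ and $\delta,r>0$, let
$A(\gamma,\alpha_\pm,\delta,r)$ be the set of times at which \eqref{J} holds. These sets are
measurable by Fubini's theorem, and there are countably many of them. Thus a.e.\ $t_0$ has the
properties in Step~1, is a Lebesgue point of every $\dot\gamma$, and is a density point of each of
these sets that contains it.

Fix such a $t_0$, a point $x_0$ and a rational $\delta>0$. Choose rationals $\alpha_\pm$ within
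$\delta/2$ of the limits $v(t_0,x_0\pm)$. If these limits differ, then $x_0=\gamma(t_0)$ for some
$\gamma\in\Gamma$, and $t_0\in A(\gamma,\alpha_\pm,\delta,r)$ for small $r$. This gives {\bf (J)}.
If they agree, take $\alpha_-=\alpha_+$ and a rational $r$ such that
$|v(t_0,x)-\alpha_+|\le\delta$ for a.e.\ $x$ with $|x-x_0|<3r$. For a rational $y$ with
$|y-x_0|<r$, we have $t_0\in A(y,\alpha_\pm,\delta,2r)$. This set gives {\bf (J)} with the curve
$\gamma\equiv x_0$ and the radius $r$.
\end{proof}

\begin{corollary}
Let $g\in C^1(\R)$, let $v_0$ have bounded variation, and let $v$ be the entropy solution of
$v_t+g(v)_x=0$ with initial datum $v_0$. Assume {\bf (F)} and let $u_0\in\D$. Then the solutions
$u^\ve$ of \eqref{VCL} have a unique weak limit $u$, and $(u,v)$ is a weak solution of the
triangular system
\[
u_t+F(v,u)_x=0,\qquad v_t+g(v)_x=0 .
\]
\end{corollary}

\begin{proof}
By the classical theory \cite{K}, $v$ is bounded, the total variation of $v(t,\cdot)$ does not
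increase, and $t\mapsto v(t,\cdot)$ is Lipschitz continuous into $\LL^1_{loc}$. Hence
$v\in BV_{loc}(\Omega)$, and Theorems~\ref{t:bv}, \ref{t:main} and~\ref{t:weak} apply.
\end{proof}

\section{Concluding remarks}\label{s:end}

The only information used on the interface is the continuity of $u^\ve$, in Steps~2 and~3 of
Lemma~\ref{l:key}. That lemma needs no convexity, no coercivity, and no relation between $H_-$
and $H_+$. The conditions on $F(\alpha,0)$ and $F(\alpha,1)$ serve only to provide the a priori
bounds of Section~\ref{s:par}.

The argument gives no rate of convergence; for one fixed junction, rates are obtained in
\cite{Mo}. We have also not revisited two separate results of \cite{BGS}. One is the strong
convergence of $u^\ve$, under a nonlinearity condition on $F$ and a bound on the total variation
of $v$. The other is the theorem that certain entropy solutions are regulated. Neither is needed
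for Theorem~\ref{t:main}.

\end{document}
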